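\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{fullpage}

\newtheorem{fact}{Fact}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\FF}{\mathbb{F}}

\title{Nearly Normal Edge-Colourings with Six Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an edge-colouring of a cubic graph, an edge is medium if exactly three
colours appear on the four edges adjacent to it. The recent disproof of the
Petersen colouring conjecture shows that bridgeless cubic graphs cannot always
avoid medium edges with five colours. They can with seven, and the case of six
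colours is open. We prove that every bridgeless cubic graph~$G$ has a
$6$-edge-colouring with at most $\frac17\cdot\abs{V(G)}$ medium edges, the best
bound known before being $\frac13\cdot\abs{V(G)}$. The colouring is built from
two sparse $T$-joins that are allowed to overlap, and the medium edges are
counted by a short discharging argument. We also show that Petersen colourings
are equivalent to flows in~$\FF_4^2$ with determinant one at every vertex.
\end{abstract}

\maketitle

\section{Introduction}
For four decades, the Petersen colouring conjecture of Jaeger~\cite{Jae85}
offered a common explanation for several central problems about cubic graphs,
among them the Berge--Fulkerson conjecture and the $5$-cycle double cover
conjecture. It was refuted in the summer of~2026. Putman~\cite{Put26} gave a
computer-verified counter-example with $112$ vertices. Goedgebeur, Jooken,
M\'a\v{c}ajov\'a, Mattiolo, Mazzuoccolo and Ulyanov~\cite{GJM26}, who also report
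an earlier announcement, gave two with $52$ vertices and a proof by hand. One
would now like to know how much of the conjecture survives.

Let $G=(V,E)$ be a finite simple cubic graph. A \emph{$k$-edge-colouring}
of~$G$ gives each edge one of $k$ colours so that adjacent edges have different
colours. An edge is \emph{poor}, \emph{medium} or \emph{rich} according to
whether its four adjacent edges carry two, three or four colours. Thus $uv$ is
medium exactly when the pair of colours on the other edges at~$u$ and the pair
of colours on the other edges at~$v$ are neither equal nor disjoint. A colouring
without medium edges is \emph{normal}. Jaeger showed that $G$ has a Petersen
colouring if and only if it has a normal $5$-edge-colouring.

Mazzuoccolo and Mkrtchyan~\cite{MM20a} proved that every simple cubic graph has
a normal $7$-edge-colouring. Only one number of colours is therefore undecided,
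and the following statement, attributed to \v{S}\'amal (see~\cite{MM20b,GJM26}),
is the natural successor of Jaeger's conjecture.

\begin{conj}\label{conj-six}
Every bridgeless cubic graph has a normal $6$-edge-colouring.
\end{conj}

Conjecture~\ref{conj-six} is known to hold, for instance, for claw-free graphs,
permutation snarks and tree-like snarks~\cite{MM20b}, and for graphs of
oddness~$2$~\cite{FLSS25}.

Our colourings use the field $\FF_4=\{0,1,\omega,\omega^2\}$, in which
$1+\omega+\omega^2=0$. Its link with normality is the following observation,
valid whenever $s\neq t$ and $s'\neq t'$:
\begin{equation}\label{eq-pairs}
\text{the pairs $\{s,t\}$ and $\{s',t'\}$ are equal or disjoint}
\quad\Longleftrightarrow\quad s+t=s'+t'.
\end{equation}
Indeed, $\{s,t\}$ is a coset of the additive subgroup $\{0,s+t\}$, and cosets of
two different subgroups of order~$2$ meet in exactly one element.

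The same observation turns Jaeger's conjecture into a system of polynomial
equations. We have not found this formulation in the literature, so we record
it here. Let $K$ be a field of characteristic~$2$. A \emph{unimodular flow
over~$K$} is a mapping $\varphi\colon E\to K^2$ such that
\[
\varphi(e_1)+\varphi(e_2)+\varphi(e_3)=0
\qquad\text{and}\qquad
\det\bigl(\varphi(e_1),\varphi(e_2)\bigr)=1
\]
whenever $e_1,e_2,e_3$ are the three edges at a vertex. The order of the three
edges does not matter. Over~$\FF_2$, unimodular flows are just
$3$-edge-colourings.

\begin{proposition}\label{prop-flow}
Take as colours the five one-dimensional subspaces of\/~$\FF_4^2$. Colouring each
edge~$e$ with the span of~$\varphi(e)$ defines a bijection from the unimodular
flows of~$G$ over\/~$\FF_4$ to the normal $5$-edge-colourings of~$G$.
\end{proposition}
\begin{proof}
Fix a colour~$L$ and a basis $(b_1,b_2)$ of determinant~$1$ with $b_2\in L$. The
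other colours are the lines~$L_s$ spanned by $b_1+sb_2$, for $s\in\FF_4$. Suppose
that the edges at some vertex have the distinct colours $L$, $L_s$ and~$L_t$.
The triples of vectors on these lines with sum zero are
\[
\mu(s+t)b_2,\qquad \mu(b_1+sb_2),\qquad \mu(b_1+tb_2)\qquad(\mu\in\FF_4).
\]
The determinant of the last two is $\mu^2(s+t)$, which equals~$1$ if and only if
$\mu=s+t$. So, in any $5$-edge-colouring, each vertex prescribes a unique vector
on each incident edge, and the vector prescribed here on the edge coloured~$L$
is $(s+t)^2b_2$. By~\eqref{eq-pairs}, the two ends of an edge prescribe the same
vector if and only if the edge is not medium. Finally, the colouring associated
with a unimodular flow is proper, since vectors on adjacent edges are linearly
independent.
\end{proof}

\subsection{Counting the medium edges.}
Pirot, Sereni and \v{S}krekovski~\cite{PSS19} proposed to study the least number
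of medium edges in a $k$-edge-colouring of a bridgeless cubic graph with $n$
vertices. For $k=4$ they proved the upper bound $4n/5$, which the Petersen graph
attains. They asked whether there is a sub-linear bound for $k=5$, and what
could be obtained for $k=6$.

For $k=5$, Jin and Kang~\cite{JK21} obtained the bound $12n/35$. Mattiolo,
Mazzuoccolo and Mkrtchyan~\cite{MMM21} proved that a sub-linear bound would
imply the Petersen colouring conjecture, so the first question has a negative
answer. For $k=6$, the best general bound that we know of is~$n/3$, due to
Mazzuoccolo and Mkrtchyan~\cite{MM20b}. It is barely smaller than the bound for
five colours: the proportions of rich or poor edges are $7/9$ and $27/35$,
respectively. We show that the sixth colour is worth considerably more.

\begin{theorem}\label{thm-main}
Every bridgeless cubic graph~$G$ has a $6$-edge-colouring with at most
$\frac17\cdot\abs{V(G)}$ medium edges. Equivalently, at least $\frac{19}{21}$ of
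the edges are rich or poor.
\end{theorem}

This falls short of Conjecture~\ref{conj-six}, which we do not settle.
Theorem~\ref{thm-main} is the first case of a bound that decreases quadratically
as small odd edge-cuts are excluded.

\begin{theorem}\label{thm-cuts}
Let $\lambda\ge5$ be an odd integer. Let $M$ be a perfect matching of a cubic
graph~$G$ such that every edge-cut of odd size contained in~$M$ has at least
$\lambda$ edges. Then $G$ has a $6$-edge-colouring with at most
\[
\frac{5}{\lambda(\lambda+2)}\cdot\abs{V(G)}
\]
medium edges, in which $M$ is the union of two colour classes.
\end{theorem}

Both sides of a non-empty cut contained in a perfect matching contain a cycle.
For cyclically $6$-edge-connected graphs we may therefore take $\lambda=7$,
which gives at most $\frac{5}{63}\cdot\abs{V(G)}$ medium edges.

The proof draws on two earlier ideas. The first, from~\cite{MM20b} (see
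also~\cite{Mkr24}), is to use two colours on~$M$ and four on the complementary
$2$-factor, guided by a nowhere-zero $\mathbb{Z}_2^2$-flow in the graph obtained
by contracting the $2$-factor. Such a flow amounts to two disjoint $T$-joins,
and the smallest class of the flow may be taken to have at most $\abs{M}/3$
edges. The second is the method by which Kaiser, Kr\'al' and Norine~\cite{KKN06}
choose perfect matchings one after the other from a polytope, each choice
exploiting the cuts that the previous ones meet only once. The new step is to
give up the nowhere-zero flow: we let the two $T$-joins overlap, and show that
an overlap can be repaired at a bounded cost. This makes the polyhedral method
applicable, so that \emph{both} $T$-joins can be sparse and the number of medium
edges is governed by the product of their densities.

\section{Proof of Theorems~\ref{thm-main} and~\ref{thm-cuts}}

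We begin by deducing Theorem~\ref{thm-main} from Theorem~\ref{thm-cuts}, by a
standard argument. Let $G$ be a bridgeless cubic graph. By Edmonds' description
of the perfect matching polytope~\cite{Edm65}, there is a probability
distribution on the perfect matchings of~$G$ under which every edge is used with
probability~$1/3$. The sides of a $3$-edge-cut have odd order, so every perfect
matching meets such a cut, and the expected size of the intersection is~$1$.
Hence any perfect matching~$M$ of positive probability meets every $3$-edge-cut
exactly once. As $G$ has no bridge, Theorem~\ref{thm-cuts} applies to~$M$ with
$\lambda=5$, and it gives the bound $\frac{5}{35}\cdot\abs{V(G)}$.

From now on, $G$, $M$ and~$\lambda$ are as in Theorem~\ref{thm-cuts}. Set
$n\coloneqq\abs{V(G)}$ and let $F$ be the $2$-factor $G-M$. For $S\subseteq M$,
let $V(S)$ be the set of vertices of~$G$ incident to an edge in~$S$.

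Let $H$ be the multi-graph obtained from~$G$ by contracting every cycle of~$F$
and deleting the loops. We view $E(H)$ as a subset of~$M$. The degree in~$H$ of
a cycle of~$F$ has the same parity as its length, so the set~$T$ of odd cycles
of~$F$ is the set of vertices of~$H$ with odd degree. A \emph{$T$-join} is a set
$J\subseteq E(H)$ such that $T$ is exactly the set of vertices of~$H$ incident
to an odd number of edges of~$J$. In terms of~$G$, this means that
\begin{equation}\label{eq-parity}
\abs{V(J)\cap V(C)}\equiv\abs{V(C)}\pmod 2
\qquad\text{for every cycle~$C$ of~$F$.}
\end{equation}
A \emph{$T$-cut} is the set of edges of~$H$ leaving a set of vertices that
contains an odd number of elements of~$T$. Every $T$-join meets every $T$-cut.
Each $T$-cut has odd size and is an edge-cut of~$G$ contained in~$M$. Therefore
its size is either~$\lambda$ or at least~$\lambda+2$.

We use the theorem of Edmonds and Johnson~\cite{EJ73} in the following form.

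\begin{theorem}[Edmonds and Johnson]\label{thm-EJ}
Let $x\colon E(H)\to\mathbb{R}_{\ge0}$ satisfy $\sum_{e\in D}x(e)\ge1$ for every
$T$-cut~$D$. Then there is a probability distribution on the $T$-joins of~$H$
under which every edge~$e$ is used with probability at most~$x(e)$.
\end{theorem}

We apply it twice. The first $T$-join is fixed once and for all, while the
second remains random until the end of the proof.

\begin{fact}\label{fact-Y}
There is a $T$-join~$Y$ such that $\abs{V(Y)}\le n/\lambda$ and every $T$-cut of
size~$\lambda$ contains exactly one edge of~$Y$.
\end{fact}
\begin{proof}
Apply Theorem~\ref{thm-EJ} to the constant function~$1/\lambda$. A $T$-cut of
size~$\lambda$ contains at least one edge of the random $T$-join, and at most one
in expectation. So it contains exactly one edge of each $T$-join of positive
probability. Among these $T$-joins, one has at most $\abs{M}/\lambda$ edges, and
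hence covers at most $n/\lambda$ vertices of~$G$.
\end{proof}

\begin{fact}\label{fact-Z}
There is a random $T$-join~$Z$ such that, for every vertex~$v$ of~$G$,
\[
\Pr\bigl[v\in V(Z)\bigr]\le
\begin{cases}
\dfrac{1}{\lambda+2}&\text{if $v\in V(Y)$,}\\[3mm]
\dfrac{3}{2(\lambda+2)}&\text{otherwise.}
\end{cases}
\]
\end{fact}
\begin{proof}
Let $x(e)\coloneqq\frac{1}{\lambda+2}$ for $e\in Y$ and
$x(e)\coloneqq\frac{3}{2(\lambda+2)}$ for $e\in E(H)\setminus Y$. A $T$-cut of
size at least $\lambda+2$ has weight at least~$1$. By Fact~\ref{fact-Y}, a
$T$-cut of size~$\lambda$ has weight
\[
\frac{1}{\lambda+2}+\frac{3(\lambda-1)}{2(\lambda+2)}
=\frac{3\lambda-1}{2\lambda+4},
\]
which is at least~$1$ because $\lambda\ge5$. The conclusion follows from
Theorem~\ref{thm-EJ}, since each vertex of~$G$ is incident to only one edge
of~$M$.
\end{proof}

Our six colours are the four elements of~$\FF_4$, used on~$F$, and the symbols
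$5$ and~$6$, used on~$M$. Given a mapping $\ell\colon M\to\{5,6\}$, we write
$\ell(v)$ for its value on the edge of~$M$ incident to the vertex~$v$. It is
convenient to specify the colouring of~$F$ by its differences along the cycles.

\begin{fact}\label{fact-col}
Let $\ell\colon M\to\{5,6\}$, and let $\delta\colon V(G)\to\FF_4\setminus\{0\}$
have sum zero on every cycle of~$F$. Then $\ell$ extends to a $6$-edge-colouring
of~$G$, with values in\/~$\FF_4$ on~$F$, such that
\begin{enumerate}
\item an edge $uv$ of~$M$ is medium if and only if $\delta(u)\neq\delta(v)$; and
\item an edge $uv$ of~$F$ is medium if and only if exactly one of the equalities
$\delta(u)=\delta(v)$ and $\ell(u)=\ell(v)$ holds.
\end{enumerate}
\end{fact}
\begin{proof}
On each cycle of~$F$, colour one edge with~$0$ and go around the cycle, adding
$\delta(v)$ to the colour when passing through the vertex~$v$. This is
consistent because the sum of~$\delta$ on the cycle is zero, and proper because
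$\delta$ never vanishes. The two edges of~$F$ at a vertex~$v$ have colours with
sum~$\delta(v)$, so the first statement follows from~\eqref{eq-pairs}. If an edge
$uv$ of~$F$ is coloured~$a$, then the pairs of other colours at its ends are
$\{a+\delta(u),\ell(u)\}$ and $\{a+\delta(v),\ell(v)\}$. This gives the second
statement.
\end{proof}

We now build a colouring for each outcome of~$Z$. Let $\ell$ be equal to~$6$ on
$Y\cup Z$ and to~$5$ on the rest of~$M$. A first approximation~$\delta_0$
of~$\delta$ is given by the following table.
\[
\begin{array}{c|ccc}
 & v\in V(Y) & v\in V(Z)\setminus V(Y) & v\notin V(Y)\cup V(Z)\\ \hline
\delta_0(v) & \omega & \omega^2 & 1\\
\ell(v) & 6 & 6 & 5
\end{array}
\]
A cycle of~$F$ is \emph{defective} if it contains an odd number of vertices of
$V(Y)\cap V(Z)$.

\begin{fact}\label{fact-sum}
The sum of~$\delta_0$ on a cycle of~$F$ is~$\omega$ if the cycle is defective,
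and~$0$ otherwise.
\end{fact}
\begin{proof}
Let $y$ and~$z$ be the indicator functions of $V(Y)$ and $V(Z)$, with values
in~$\FF_4$. Checking the four possible values of $(y(v),z(v))$ shows that
\[
\delta_0(v)=1+\omega^2y(v)+\omega z(v)+\omega y(v)z(v).
\]
Sum this identity over a cycle~$C$. By~\eqref{eq-parity}, the first three terms
contribute $\abs{V(C)}\cdot(1+\omega^2+\omega)=0$. The last term
contributes~$\omega$ if $C$ is defective and~$0$ otherwise.
\end{proof}

The way we repair a defective cycle depends on whether it has a vertex
outside~$V(Y)$. A cycle of~$F$ is \emph{saturated} if it is odd and all its
vertices belong to~$V(Y)$. Notice that this property does not depend on~$Z$.

\begin{fact}\label{fact-sat}
A saturated cycle is defective and has length at least $\lambda+2$. A defective
cycle that is not saturated has an edge~$uw$ with $u\in V(Y)$ and $w\notin V(Y)$.
\end{fact}
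\begin{proof}
Let $C$ be a cycle of~$F$ with $V(C)\subseteq V(Y)$. By~\eqref{eq-parity} applied
to~$Z$, the cycle~$C$ is defective if and only if it is odd, that is, saturated.
In that case, the edges of~$H$ incident to~$C$ form a $T$-cut contained in~$Y$.
By Fact~\ref{fact-Y} this cut does not have size~$\lambda$. So it has at least
$\lambda+2$ edges, and hence $\abs{V(C)}\ge\lambda+2$.

It also follows that a defective cycle that is not saturated has a vertex
outside~$V(Y)$. Being defective, it has a vertex in~$V(Y)$ as well, and the
required edge exists.
\end{proof}

We obtain $\delta$ from~$\delta_0$ by modifying each defective cycle~$C$ once,
as follows.
\begin{itemize}
\item If $C$ is not saturated, take an edge~$uw$ as in Fact~\ref{fact-sat} and
set $\delta(w)\coloneqq\delta_0(w)+\omega$. This exchanges the two possible
values $1$ and~$\omega^2$ at~$w$. We say that $C$ \emph{exposes} the two edges
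incident to~$w$ other than~$uw$.
\item If $C$ is saturated, take an edge~$w_1w_2$ of~$C$ and set
$\delta(w_1)\coloneqq1$ and $\delta(w_2)\coloneqq\omega^2$. The sum of these two
values changes from $\omega+\omega=0$ to $1+\omega^2=\omega$. We say that $C$
\emph{exposes} the five edges incident to $w_1$ or~$w_2$.
\end{itemize}
In both cases no value becomes zero and the sum on~$C$ changes by~$\omega$. By
Fact~\ref{fact-sum}, the mapping~$\delta$ has sum zero on every cycle of~$F$. We
consider the $6$-edge-colouring that Fact~\ref{fact-col} associates with $\ell$
and~$\delta$.

A \emph{clash} is an edge of~$F$ with one end in~$V(Y)$ and the other in
$V(Z)\setminus V(Y)$.

\begin{fact}\label{fact-medium}
Every medium edge is a clash or is exposed by some defective cycle.
\end{fact}
\begin{proof}
Let $e$ be an edge that is not exposed. Suppose first that $\delta=\delta_0$ at
both ends of~$e$. If $e\in M$, then its two ends are in the same column of the
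table, so $e$ is not medium. If $e$ belongs to~$F$, then Fact~\ref{fact-col} and
the table show that $e$ is medium only when one end is in the first column and
the other in the second, that is, when $e$ is a clash.

Otherwise, $e$ is the edge~$uw$ chosen on a defective cycle that is not
saturated. Then $\delta(u)=\omega\neq\delta(w)$ and $\ell(u)=6$. So $e$ is medium
only if $\ell(w)=6$. Since $w\notin V(Y)$, this again means that $e$ is a clash.
\end{proof}

It remains to count. We give a charge of~$1$ to every clash, and to every
defective cycle a charge equal to the number of edges that it exposes. By
Fact~\ref{fact-medium}, the total charge is at least the number of medium edges.
Three rules move all of it to~$V(Y)$.

\bigskip
\noindent
\textbf{(R1)} Each clash gives~$1$ to its end in~$V(Y)$.

\bigskip
\noindent
\textbf{(R2)} Each defective cycle that is not saturated gives~$2$ to one of its
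vertices in $V(Y)\cap V(Z)$.

\bigskip
\noindent
\textbf{(R3)} Each saturated cycle shares its charge of~$5$ equally among its
vertices.

\bigskip
We claim that the expected final charge of each vertex $v\in V(Y)$ is at most
$5/(\lambda+2)$. Let $C$ be the cycle of~$F$ that contains~$v$.

If $C$ is saturated, then no edge of~$C$ is a clash, and $v$ receives charge only
by~(R3). Its final charge is $5/\abs{V(C)}$, which is at most $5/(\lambda+2)$ by
Fact~\ref{fact-sat}.

Suppose that $C$ is not saturated. Each of the two edges of~$C$ at~$v$ is a clash
only if its other end lies outside~$V(Y)$ and belongs to~$V(Z)$. Moreover, $v$
receives charge by~(R2) at most once, and only if $v\in V(Z)$. By
Fact~\ref{fact-Z} and the linearity of expectation, the expected final charge
of~$v$ is at most
\[
2\cdot\frac{3}{2(\lambda+2)}+2\cdot\frac{1}{\lambda+2}=\frac{5}{\lambda+2},
\]
which proves the claim.

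By Fact~\ref{fact-Y}, the expected number of medium edges is consequently at most
\[
\frac{5}{\lambda+2}\cdot\abs{V(Y)}\le\frac{5n}{\lambda(\lambda+2)}.
\]
Some outcome of~$Z$ yields a colouring with at most this many medium edges, and
Theorem~\ref{thm-cuts} is proved.

\section{Further work}
The constant in Theorem~\ref{thm-main} cannot be brought below~$1/10$ as long as
two of the colour classes are required to form a perfect matching~$M$. Indeed,
suppose that the Petersen graph has a normal colouring of this kind, and identify
the other four colours with~$\FF_4$. Let $\delta(v)$ be the sum of the two colours
from~$\FF_4$ at~$v$. By~\eqref{eq-pairs}, $\delta$ takes the same value at both
ends of each of the five edges of~$M$. These five non-zero values have sum zero,
so all three non-zero elements of~$\FF_4$ occur among them. Any two edges of~$M$
are joined by an edge of the $2$-factor. As in Fact~\ref{fact-col}, three edges
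of~$M$ with different values must then have three different colours, whereas only
two are available. A proof of Conjecture~\ref{conj-six} must therefore also use
colourings of another kind. A sub-linear bound on the number of medium edges with
six colours would be a natural intermediate step.

Proposition~\ref{prop-flow} suggests a different way of repairing Jaeger's
conjecture, namely to enlarge the field. The Petersen graph has no unimodular
flow over~$\FF_2$, and the graphs of~\cite{GJM26,Put26} have none over~$\FF_4$.
Does every bridgeless cubic graph have a unimodular flow over the algebraic
closure of~$\FF_2$? If so, is there a single finite field that suffices for all
of them?

\end{document}
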